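\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}{Definition}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Decremental Distance Oracles with $(1+\eps,2)$ Stretch:\\
Adaptive Adversaries and a Tight Combinatorial Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a decremental distance oracle with stretch $(1+\eps,2)$ that works against an adaptive adversary, with $\tO(n^{14/5})$ total cost, $\tO(n^2)$ size and constant query time. The best previous total cost against such an adversary was $\tO(mn)$, which is cubic in dense graphs.
We also show, under the combinatorial clique hypothesis, that no combinatorial oracle with this stretch improves polynomially on total cost $\min\{n^{3/2}m^{1/2},n^{7/3}\}$. At every density this matches the best bounds against an oblivious adversary, and it shows that the static algorithms of Dor, Halperin and Zwick for additive error $2$ are optimal among combinatorial algorithms.
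\end{abstract}

\section{Introduction}

We study how fast the distances in an unweighted undirected graph can be maintained under edge deletions when an additive error of $2$ is allowed. Throughout, the graph has $n$ nodes and initially $m$ edges, and $\tO$ hides polylogarithmic factors.

\paragraph{Decremental distance oracles:}
A \emph{decremental distance oracle} processes a sequence of edge deletions and distance queries. It has \emph{stretch} $(\alpha,\beta)$ if its answer for two nodes at distance $d$ lies in $[d,\alpha d+\beta]$. Its \emph{total cost} is the time spent on preprocessing and on all the deletions. An \emph{oblivious} adversary fixes the sequence in advance. An \emph{adaptive} adversary chooses each operation after seeing all earlier answers. It may ask any number of queries and is computationally unbounded, but it observes nothing other than the answers.

\paragraph{Stretch $1+\eps$:}
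Roditty and Zwick \cite{RZ12} obtained stretch $(1+\eps,0)$ with total cost $\tO(mn)$, and Henzinger, Krinninger and Nanongkai \cite{HKN16} made this deterministic. Under the OMv conjecture, truly subcubic total cost with fast queries is impossible when $2\alpha+\beta<4$ \cite{HKNS15}. So an additive term of $2$ is essentially the smallest one that can help.

\paragraph{Stretch $(1+\eps,2)$, oblivious adversary:}
Abraham and Chechik \cite{AC13} gave an oracle with size $O(n^{5/2})$, constant query time and total cost $n^{5/2+o(1)}$. Independently, \cite{HKN16} obtained total cost $\tO(n^{5/2})$. Dory, Forster, Nazari and de Vos \cite{DFNV24} obtained $n^{3/2+o(1)}m^{1/2}$, and a recent preprint of Koveshi, Roditty and Sapir \cite{KRS26} gives $\tO(n^{7/3})$. The last two bounds meet the time $\tO(\min\{n^{3/2}m^{1/2},n^{7/3}\})$ of the static algorithms of Dor, Halperin and Zwick \cite{DHZ00}. We know of no earlier superquadratic lower bound, for either the static or the decremental problem.

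\paragraph{Adaptive adversary:}
All the oracles of the previous paragraph need an oblivious adversary. Truly subcubic deterministic algorithms are known for much larger stretch, for example \cite{CS21,Chu21}. For stretch $(1+\eps,2)$, and even for multiplicative stretch $2+\eps$, we know of no earlier adaptive bound better than the $\tO(mn)$ of \cite{HKN16}.

\subsection{Our contributions}

Our first theorem strengthens the main theorem of \cite{AC13}. The size drops to $\tO(n^2)$, the answers are always correct, and the total cost stays truly subcubic when the adversary is adaptive.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1$ there is a randomized decremental distance oracle with constant worst-case query time whose answers always satisfy
\[
\dist(u,v)\le \hat d(u,v)\le \max\{\dist(u,v)+2,\ (1+\eps)\dist(u,v)\}.
\]
Against an adaptive adversary, with high probability its size is $\tO(n^2)$ and its total cost is $\tO(n^{14/5}/\eps^2)$. Against an oblivious adversary, with high probability its total cost is $\tO(n^{5/2}/\eps^2)$.
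\end{theorem}

The new running time here is the adaptive one. For an oblivious adversary, the natural goal is to go below the exponent $7/3$ of \cite{KRS26}. Our second theorem shows that combinatorial algorithms, which include all the oracles above, cannot do so under a standard hypothesis.

\begin{theorem}\label{thm:lower}
Fix $0\le\eps<1/2$ and $1<\mu\le 2$. Let $\gamma=\min\{(\mu-1)/2,\,1/3\}$ and fix $0<\eta<\gamma$. Under the combinatorial clique hypothesis, no combinatorial oracle with stretch $(1+\eps,2)$ for graphs with at most $n^{\mu}$ edges has total cost $O(n^{2+\gamma-\eta})$ and query time $O(n^{\gamma-\eta})$. This holds even if no edge is ever deleted.
\end{theorem}

For $m=n^\mu$ we have $n^{2+\gamma}=\min\{n^{3/2}m^{1/2},n^{7/3}\}$. The bound therefore matches \cite{DFNV24} for $m\le n^{5/3}$, matches \cite{KRS26} for $m\ge n^{5/3}$, and matches \cite{DHZ00} throughout. The same proof gives a superquadratic lower bound for every constant additive error (Theorem~\ref{thm:general}).

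One would like to show that $7/3$ is the right exponent for all algorithms and all adversaries. We fall short of this in two ways. Theorem~\ref{thm:lower} does not cover algorithms that use fast matrix multiplication, which does help in the static problem \cite{JKSV25}. Against an adaptive adversary, a gap remains between $7/3$ and $14/5$, and our oracle is not deterministic.

\paragraph{Additional related work:}
Several of our tools come from earlier work. Distance labels that are never lowered are the monotone Even--Shiloach trees of \cite{HKN16}. We certify that two sets are completely joined by short paths by the counting step of the ``paths of length three'' lemma behind the Balog--Szemer\'edi--Gowers theorem; see \cite{FS11}. Hiding a separate random sample for each pair of nodes is in the spirit of Evald et al.\ \cite{EFGW21}. Lemma~\ref{lem:net} combines the subsampling argument for margin bounds \cite{SFBL98} with a union bound for adaptively generated streams, as in \cite{BY20}.

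Layered graphs whose nodes are tuples from a clique instance were used by Lincoln, Vassilevska Williams and Williams \cite{LVW18}. The work closest to our reduction is that of Dalirrooyfard, Jin, Vassilevska Williams and Wein \cite{DJVW22}, who use such graphs to show hardness of approximating $n$ prescribed distances.

\section{Preliminaries}

\emph{Time $t$} refers to the graph after $t$ deletions. We write $\Gamma(v)$ for the current set of neighbors of $v$, and $\Gamma_t(v)$ for that set at time $t$. We assume that $n$ is large and set $\Lambda=\lceil c\ln n\rceil$ for a large constant $c$. ``With high probability'' means with probability $1-n^{-\Omega(c)}$.

\subsection{Existing decremental SSSP algorithms}

The only data structure that we import is the Even--Shiloach tree.

\begin{theorem}[\cite{ES81,KT01}]\label{thm:ES}
In an unweighted graph undergoing edge deletions, the exact distances from a source, up to depth $D$, can be maintained explicitly and deterministically in total time $O((m+n)D)$, using $O(n)$ space in addition to the graph.
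\end{theorem}

By joining an artificial source to a set $U$, the same holds for the distances $\dist(v,U)$ to a set that loses nodes over time. Distances above $D$ are treated as infinite.

\subsection{The clique hypothesis}

\begin{hypothesis}[Combinatorial clique hypothesis; see \cite{LVW18,DJVW22}]\label{hyp}
For every integer $q\ge3$ and every $\eta>0$, no combinatorial algorithm, even a randomized one, decides in time $O(N^{q-\eta})$ whether an $N$-node graph has a clique of size $q$.
\end{hypothesis}

As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication. Our reduction only enumerates tuples, so it applies under any reasonable reading of the term.

\section{Decremental with $\tO(n^{14/5})$ total update time against an adaptive adversary}

Earlier oracles sample a few nodes and route around each high-degree node through a sampled neighbor. An adaptive adversary who learns the sample can delete exactly those edges. We therefore replace the sampled nodes by objects that do not depend on any particular edge.

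\begin{definition}[links and covers]
A \emph{link} is a pair $(U,X)$ of node sets that can only shrink, such that $\dist(u,x)\le3$ for all $u\in U$ and $x\in X$ at all times after its creation. It \emph{covers} an edge $\{u,x\}$ if $u\in U$ and $x\in X$, or vice versa. A \emph{$(K,M)$-cover} creates at most $K$ links and declares at most $M$ edges \emph{light} during the whole deletion sequence, so that at all times every edge is light or covered. A light edge stays light until it is deleted.
\end{definition}

We will see that a $(K,M)$-cover yields an oracle with total cost about $Kn^2+Mn$. The main task is to maintain a cover with $K=\tO(n^{4/5})$ and $M=\tO(n^{9/5})$.

Any set $F$ and threshold $\theta$ define a link. If $u$ is within distance $2$ of all but $\theta$ nodes of $F$, and $x$ has more than $\theta$ neighbors in $F$, then $\dist(u,x)\le3$. We take the sets $F$ to be a random sample of past neighborhoods. The adversary may learn this sample and then shape the neighborhoods of $u$ and $x$. However, up to a constant factor in $\theta$, the two conditions can be read from a description of $u$ and $x$ that has only $\tO(n/\theta)$ bits. Our sample is large enough to serve all these descriptions at once.

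Let $\delta$ be the power of two in $[n^{4/5},2n^{4/5})$. For a power of two $d\ge\delta$, a node is in \emph{class $d$} if its degree lies in $[d,2d)$. Nodes of degree below $\delta$ have no class. Set
\[
f=\frac{\delta^3}{2^{11}n^2},\qquad
b_d=\Big\lfloor\frac{d^2}{2^{11}n}\Big\rfloor,\qquad
\rho_d=\frac{2^9\Lambda^3n^2}{\delta d^2}.
\]
For large $n$ we have $f\ge1$, $b_d\ge1$ and $\rho_d\le1$.

\paragraph{The algorithm:}
There are five components. They are initialized, and updated after each deletion, in the order in which we list them.

\medskip\noindent\textbf{The first component} certifies distances of at most $2$. Every ordered pair $(u,y)$, including those with $u=y$, has its own list of $\lceil\Lambda n/f\rceil$ independent uniformly random nodes. The pair is \emph{alive} if its list contains a common neighbor of $u$ and $y$, and \emph{dead} otherwise. Let $Y(u)$ be the set of nodes $y$ such that $(u,y)$ is dead. This set only grows, and $\dist(u,y)\le2$ whenever $y\notin Y(u)$. The other components are told only which pairs have just died, in sorted order.

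\begin{lemma}\label{lem:alive}
The first component takes $\tO(n^{13/5})$ total time and $O(n^2)$ space. Against an adaptive adversary, with high probability, at all times every dead pair has fewer than $f$ common neighbors.
\end{lemma}

\noindent\textbf{The second component} is a sample of neighborhoods. A node $q$ takes a \emph{snapshot}, which is a frozen copy of $\Gamma(q)$, when it enters a class $d$ (possibly at time $0$). It takes another whenever it has lost $b_d$ further edges while staying in that class. These are \emph{class-$d$ snapshots}. Thus the latest snapshot $F$ of a node $q$ in class $d$ is a class-$d$ snapshot, and
\begin{equation}\label{eq:snap}
\Gamma(q)\subseteq F,\qquad |F\setminus\Gamma(q)|\le b_d.
\end{equation}
When a class-$d$ snapshot is taken, a fresh coin \emph{selects} it with probability $\rho_d$. Only selected snapshots are actually copied, and they are kept forever. Snapshots are counted with multiplicity.

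The next lemma holds for all sets $T$ and $Y$ simultaneously, so it applies to sets that depend on the sample.

\begin{lemma}\label{lem:net}
Against an adaptive adversary, with high probability the following holds for every class $d$, power of two $\beta\in[8\Lambda,n]$, time $t$, and sets $T,Y\subseteq V$. If at least $\delta d^2/(16n\beta\Lambda)$ class-$d$ snapshots $F$ taken by time $t$ satisfy
\[
|F\cap T|\ge\beta\quad\text{and}\quad|F\cap Y|\le\beta/32,
\]
then some selected snapshot $F$ taken by time $t$ satisfies $|F\cap T|>\beta/4\ge|F\cap Y|$.
\end{lemma}

\noindent\textbf{The third component} is the set of links. For every selected snapshot $F$ and every power of two $\beta\le n$, maintain
\[
U_{F,\beta}=\{u:|F\cap Y(u)|\le\beta/4\},\qquad
X_{F,\beta}=\{x:|F\cap\Gamma(x)|>\beta/4\}.
\]
Both sets only shrink. If $u\in U_{F,\beta}$ and $x\in X_{F,\beta}$, then some $y\in F\cap\Gamma(x)$ lies outside $Y(u)$, so $\dist(u,x)\le3$. The pair is therefore a link, whatever the random choices are.

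\medskip\noindent\textbf{The fourth component} is the set of light edges. Once the links are up to date, every edge that no link covers is declared light, if it is not light already.

\begin{claim}\label{claim:links}
With high probability the number of links is $K=\tO(n^{4/5})$. The second, third and fourth components take $O((K+1)n^2)$ total time and $O(n^2+Kn)$ space.
\end{claim}

Lemmas~\ref{lem:alive} and~\ref{lem:net} and Claim~\ref{claim:links} are proved in Appendix~\ref{sec:missing}. The main step is to bound the number of light edges over the whole sequence.

\begin{lemma}\label{lem:light}
If the events of Lemmas~\ref{lem:alive} and~\ref{lem:net} hold, then only $O(n\delta\log^2n)$ edges are ever declared light.
\end{lemma}

\begin{proof}
Consider an edge at the time it is declared light. If an endpoint has degree below $\delta$, charge the edge to that endpoint. A node is charged fewer than $\delta$ times in this way, since all these edges were present when its degree was first below $\delta$.

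Otherwise both endpoints have a class. Name them $u$ and $x$ so that $x$ entered its current class no later than $u$ entered its own. Charge the edge to the triple ($u$, class of $u$, class of $x$). There are $O(n\log^2 n)$ triples, so it suffices to show that each is charged fewer than $\delta$ times.

Suppose that a triple $(u,d',d)$ is charged for edges $\{u,x_1\},\dots,\{u,x_\delta\}$ at times $t_1\le\dots\le t_\delta$. Let $\tau\le t_1$ be the time at which $u$ entered class $d'$. By the naming rule, $x_j$ is in class $d$ throughout $[\tau,t_j]$. It is also adjacent to $u$ throughout this interval.

Put $T_j=\Gamma_{t_j}(x_j)$ and $A=\delta d^2/n$. By Cauchy--Schwarz,
\[
\sum_{i,j}|T_i\cap T_j|=\sum_{y\in V}|\{j:y\in T_j\}|^2\ge\frac{(\delta d)^2}{n}=\delta A .
\]
The terms with $i=j$ sum to at most $2\delta d\le\delta A/2$. Hence the terms with $i<j$ sum to at least $\delta A/4$, and some $i$ has $\sum_{j>i}|T_i\cap T_j|\ge A/4$.

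Fix this $i$. Let $t=t_i$ and $T=T_i$, and let $Y$ be the set $Y(u)$ at time $t$. For $j>i$, let $F_j$ be the latest snapshot of $x_j$ at time $t$. It is a class-$d$ snapshot, and $F_j\supseteq\Gamma_t(x_j)\supseteq T_j$. Therefore
\begin{equation}\label{eq:T}
\sum_{j>i}|F_j\cap T|\ge A/4.
\end{equation}
At time $t$ all the nodes $x_j$ with $j>i$ are neighbors of $u$. By Lemma~\ref{lem:alive}, each $y\in Y$ is then adjacent to fewer than $f$ of them. Together with (\ref{eq:snap}) and $\delta\le d$, this gives
\begin{equation}\label{eq:Y}
\sum_{j>i}|F_j\cap Y|\le nf+\delta b_d\le A/2^{10}.
\end{equation}

Discard every $j$ with $|F_j\cap T|<64|F_j\cap Y|$. By (\ref{eq:Y}) these contribute at most $A/16$ to (\ref{eq:T}). Discard also every $j$ with $|F_j\cap T|<d^2/(16n)$, which removes at most another $A/16$. The remaining indices contribute at least $A/8$.

Group them by the power of two $\beta$ with $\beta\le|F_j\cap T|<2\beta$. Here $8\Lambda\le d^2/(32n)\le\beta\le n$, and there are at most $\Lambda$ groups. So some group has at least $A/(16\beta\Lambda)$ members. Each of them satisfies $|F_j\cap T|\ge\beta$ and $|F_j\cap Y|\le\beta/32$.

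Lemma~\ref{lem:net} now gives a selected snapshot $F$ with $u\in U_{F,\beta}$ and $x_i\in X_{F,\beta}$ at time $t$. Thus $\{u,x_i\}$ was covered when it was declared light, a contradiction.
\end{proof}

\noindent\textbf{The fifth component} turns any cover into estimates of the distances up to a depth $D$. It uses every link in both orientations, $(U,X)$ and $(X,U)$. For each oriented link $(U,X)$ it maintains $\dist(s,U)$ for all $s$, up to depth $D$, by Theorem~\ref{thm:ES}.

Every ordered pair $(s,w)$ has a \emph{label} $\ell(s,w)$. We fix $\ell(s,s)=0$, and the other labels start at $1$. A pair with $s\ne w$ receives two kinds of \emph{offers}:
\begin{itemize}
\item $\ell(s,w')+1$, for every light edge $\{w',w\}$;
\item $\dist(s,U)+3$, for every oriented link $(U,X)$ with $w\in X$.
\end{itemize}
Once the cover and the trees are up to date, we repeat the following step for as long as possible. Take a pair $s\ne w$ whose label is finite and smaller than all its offers, and increase the label by one. A label that exceeds $D+2$ becomes $\infty$. Labels never decrease.

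\begin{lemma}\label{lem:labels}
After every update, $\ell(s,w)\ge\dist(s,w)$ for all pairs, and $\ell(s,w)\le\dist(s,w)+2$ whenever $\dist(s,w)\le D$. For a $(K,M)$-cover, the fifth component takes $O(D(Kn^2+Mn+n^2))$ total time and $O(n^2+Kn)$ space.
\end{lemma}

\begin{proof}
When the process stops, every finite label with $s\neq w$ is at least one of its offers. An offer from a link is at least $\dist(s,w)$, by the definition of a link. If the offer is $\ell(s,w')+1$, then $\ell(s,w')<\ell(s,w)$, and the offer is at least $\dist(s,w)$ by induction on the label. This proves the lower bound.

The upper bound holds for the initial labels and is preserved by deletions. We check that it is preserved by increments. Let $1\le\dist(s,w)\le D$, and let $w'$ precede $w$ on a shortest path from $s$. If $\{w',w\}$ is light, it offers $\ell(s,w')+1\le\dist(s,w')+3$. Otherwise some oriented link has $w'\in U$ and $w\in X$, and it offers at most $\dist(s,w')+3$. In both cases some offer is at most $\dist(s,w)+2$, so the label is not raised beyond this value.

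The trees take $O(DKn^2)$ time and $O(Kn)$ space. For each pair we store only its label and the number of its offers that do not exceed the label. We adjust this counter when an offer appears, changes or disappears, and we recompute it when the label rises. Pairs with a finite label and counter zero wait in a queue. There are $O(Kn^2+Mn)$ offers in total. Each changes $O(D)$ times and is read in $O(D)$ recomputations.
\end{proof}

Combining the five components, we can maintain the labels against an adaptive adversary in $\tO(Dn^{14/5})$ total time and $\tO(n^2)$ space, with high probability.

\subsection{Reducing the cost for an oblivious adversary}\label{sec:oblivious}

We start with a cheaper cover, built from the usual random sample as in \cite{AC13,HKN16}. Sample each node with probability $\Lambda/\sqrt n$. For each sampled node $q$, maintain the link $(\Gamma(q),\{x:\dist(q,x)\le2\})$ by Theorem~\ref{thm:ES}, and declare uncovered edges light. If an update would bring the number of edges declared light above $n^{3/2}$, we instead initialize the first four components on the current graph and use their cover from then on. Existing links and light edges are kept. This does not affect the adaptive bounds.

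The sampled links cover every edge that has an endpoint adjacent to a sampled node. If the adversary is oblivious, then with high probability every node of degree at least $\sqrt n$ has a sampled neighbor at all times. In that case at most $n^{3/2}$ edges ever become light, and the switch never happens. We then have an $(\tO(\sqrt n),n^{3/2})$-cover, and the labels cost $\tO(Dn^{5/2})$.

\subsection{Long distances and constant query time}

Let $h=\lceil10\log_2 n/\eps\rceil$ and $D=h^2$. We maintain a graph $G_i$ on $V$ for every $i\ge0$ with $h^i\le n$, starting with $G_0=G$. On each $G_i$ we run an independent copy of the structure above, with labels $\ell_i$. For $u<v$, the graph $G_{i+1}$ contains the edge $\{u,v\}$ if and only if $\ell_i(u,v)\le h+2$. Since labels never decrease, every $G_i$ undergoes only deletions.

\paragraph{The query algorithm:}
We store the table $\hat d(u,v)=\min_i\,(h+2)^i\ell_i(u,v)$ and refresh an entry whenever one of its labels changes. A query reads one entry.

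\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\dist_i$ denote distance in $G_i$. By Lemma~\ref{lem:labels}, distinct nodes with $\dist_i\le h$ are adjacent in $G_{i+1}$, and nodes adjacent in $G_{i+1}$ have $\dist_i\le h+2$. By induction, writing $\Delta=\dist(u,v)$,
\[
\Delta/(h+2)^i\le\dist_i(u,v)\le\lceil\Delta/h^i\rceil .
\]
The left inequality gives $\hat d(u,v)\ge\Delta$. If $\Delta\le h^2$, then $\hat d(u,v)\le\ell_0(u,v)\le\Delta+2$. If $h^2<\Delta<\infty$, choose $i\ge1$ with $h^{i+1}<\Delta\le h^{i+2}$. Then $\dist_i(u,v)\le D$, so $\ell_i(u,v)\le\Delta/h^i+3\le(1+3/h)\Delta/h^i$. Since $2i+3\le5\log_2n$,
\[
\hat d(u,v)\le(1+2/h)^i(1+3/h)\Delta\le e^{\eps/2}\Delta\le(1+\eps)\Delta .
\]

For the copy that runs on $G_i$, the outside adversary and the other copies together form an adaptive adversary. They see only its label changes, which depend on its random lists only through the dead pairs. If the outside adversary is oblivious, then the deletions in $G_i$ depend only on the copies below $i$, so they are oblivious for copy $i$. Summing over the $O(\log n)$ copies, with $D=\tO(1/\eps^2)$, gives the stated size and costs.
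\end{proof}

\section{A lower bound of $n^{7/3-o(1)}$ on the total update time}

An additive error of $2$ lets a path in a layered graph step backwards once. This destroys whatever is checked between the two layers involved. We therefore check for a clique twice, in different places, so that one of the checks always survives.

For example, to find a $7$-clique in an $N$-node graph $H$, take five layers of triples of nodes of $H$, with edges of the form
\[
(a,b,c)\;-\;(s,b,c)\;-\;(s,a',d')\;-\;(s,e,f)\;-\;(d,e,f).
\]
An edge is present when the four or five nodes that it mentions form a clique. We query the pairs for which $a,b,c,d,e,f$ form a clique. A seventh node $s$ adjacent to all six gives a path of length $4$, with $a'=a$ and $d'=d$.

Conversely, consider a path of length at most $7$. If it does not step backwards in an outer gap, then $s$ is the same at both ends, and $\{a,b,c,d,e,f,s\}$ is a clique. Otherwise it does not step backwards in an inner gap, and $\{b,c,e,f,s,a',d'\}$ is a clique, where $(s,a',d')$ is its node in the middle layer. The graph has $n=\Theta(N^3)$ nodes, and $N^7=\Theta(n^{7/3})$.

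The following theorem extends this to all densities and all constant additive errors.

\begin{theorem}\label{thm:general}
Fix an integer $k\ge1$ and $1<\mu\le2$. Let
\[
\gamma=\min\Big\{\frac{\mu-1}{2^k},\ \frac1{2^{k+1}-1}\Big\}
\]
and fix $0<\eta<\gamma$. Under Hypothesis~\ref{hyp}, no combinatorial algorithm distinguishes distance at most $2k+2$ from distance at least $4k+4$, for all pairs of nodes in graphs with at most $n^\mu$ edges, in time $O(n^{2+\gamma-\eta})$.
\end{theorem}

In particular, the bound applies to stretch $(1,2k+1)$, and to stretch $(1+\eps,2k)$ for $\eps<1/(k+1)$.

\paragraph{The construction:}
Let $r\ge1$ and $W\ge(2^{k+1}-1)r$ be constant integers. We are given an $N$-node graph $H$ and look for a clique of size $2W+r$. A tuple of nodes of $H$ \emph{is a clique} if its entries are distinct and pairwise adjacent. We write $\circ$ for concatenation and $x[I]$ for the restriction of a tuple $x$ to the positions in $I$. For $0\le j\le k+1$ put
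\[
p_j=(2^j-1)r,\qquad P_j=\{1,\dots,p_j\},\qquad S_j=\{p_j+1,\dots,W\}.
\]
For $j\ge1$ let $B_j=P_j\setminus P_{j-1}$, so that $|B_j|=2^{j-1}r$.

The graph $G$ has the layers
\[
L_0,\ L_1,\ \dots,\ L_k,\ L_{k+1}=R_{k+1},\ R_k,\ \dots,\ R_1,\ R_0 .
\]
The middle layer is a copy of $V(H)^{p_{k+1}}$, and every other layer is a copy of $V(H)^W$. For $1\le j\le k+1$, join $x\in L_{j-1}$ to $y\in L_j$ if
\begin{enumerate}
\item[(1)] $y$ agrees with $x$ in all positions of $y$ outside $B_j$, and
\item[(2)] $x\circ y[B_j]$ is a clique.
\end{enumerate}
Join $x\in R_{j-1}$ to $y\in R_j$ by the same rule. We call these two sets of edges the \emph{left} and \emph{right gaps of index $j$}. The graph has $n=\Theta(N^W)$ nodes and $O(N^{W+2^kr})$ edges, and it is built in time $O(N^{W+2^kr})\le O(N^{2W})$.

A pair $u\in L_0$, $v\in R_0$ is \emph{relevant} if $u\circ v$ is a clique.

\begin{lemma}\label{lem:yes}
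If $H$ has a clique of size $2W+r$, then some relevant pair is at distance at most $2k+2$.
\end{lemma}

\begin{proof}
Write the clique as $u\circ v\circ s$, where $u$ and $v$ have length $W$ and $s$ has length $r$. Define a tuple $z$ of length $p_{k+1}$ by
\[
z[B_1]=s,\qquad z[B_j]=u[B_{j-1}]\circ v[B_{j-1}]\quad(2\le j\le k+1).
\]
Let $x_j=z[P_j]\circ u[S_j]\in L_j$ for $0\le j\le k$, and let $x_{k+1}=z$. Then $x_0=u$, and the nodes $x_{j-1},x_j$ satisfy (1).

The entries of $x_{j-1}\circ x_j[B_j]$ are those of $z[P_j]$ and $u[S_{j-1}]$. The entries of $z[P_j]$ are those of $s$, $u[P_{j-1}]$ and $v[P_{j-1}]$. All of these are distinct nodes of the clique, so (2) holds. Hence $\dist(u,z)\le k+1$, and by symmetry $\dist(v,z)\le k+1$.
\end{proof}

\begin{lemma}\label{lem:no}
If some relevant pair is at distance less than $4k+4$, then $H$ has a clique of size $2W+r$.
\end{lemma}

\begin{proof}
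Take a path of length less than $4k+4$ between a relevant pair $u,v$. It uses an odd number of edges from each gap. There are $k+1$ indices, so for some $j$ it uses fewer than four edges from the two gaps of index $j$ together. It then uses exactly one from each. Let these edges be $\{x,y\}$ and $\{x',y'\}$, where $x\in L_{j-1}$, $y\in L_j$, $y'\in R_j$ and $x'\in R_{j-1}$.

From $u$ to $x$, and from $x'$ to $v$, the path uses only gaps of index below $j$. These preserve the positions in $S_{j-1}$, so $x[S_{j-1}]=u[S_{j-1}]$ and $x'[S_{j-1}]=v[S_{j-1}]$. From $y$ to $y'$ it uses only gaps of index above $j$. These preserve the positions in $P_j$, so $y[P_j]=y'[P_j]$. Call this tuple $z$.

Conditions (1) and (2) for the two edges show that $z\circ u[S_{j-1}]$ and $z\circ v[S_{j-1}]$ are cliques. Since the pair is relevant, $u[S_{j-1}]\circ v[S_{j-1}]$ is a clique as well. Hence $z\circ u[S_{j-1}]\circ v[S_{j-1}]$ is a clique, and its size is $p_j+2(W-p_{j-1})=2W+r$.
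\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose positive integers $r,W$ with $\gamma-\eta/2<r/W<\gamma$. Then $W\ge(2^{k+1}-1)r$. The graph $G$ has $O(n^{1+2^kr/W})$ edges, which is at most $n^\mu$ for large $N$. Run the supposed algorithm on $G$, and accept if it reports distance at most $2k+2$ for some relevant pair. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, this decides whether $H$ has a clique of size $2W+r$. The time is
\[
O\big(N^{2W}+N^{W(2+\gamma-\eta)}\big)\le O\big(N^{2W}+N^{2W+r-W\eta/2}\big),
\]
contrary to Hypothesis~\ref{hyp}. If each answer is correct only with probability $2/3$, take majorities over $O(\log n)$ runs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Initialize the oracle and query all pairs. This takes time $O(n^{2+\gamma-\eta})$. Since $4(1+\eps)+2<8$, the answers distinguish distance at most $4$ from distance at least $8$. Apply Theorem~\ref{thm:general} with $k=1$.
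\end{proof}

\paragraph{Close pairs:}
Multiplicative stretch $2$ does not separate $4$ from $8$, and Roditty \cite{Rod23} achieves it combinatorially in static time $\tO(n^{9/4})$. Running times of the form $\tO(n^2(m/n)^{2/(a+2)})$, for additive error $a-2$ on pairs at distance at most $a$, appear in \cite{Rod23} and \cite[Appendix E]{SY24}. Theorem~\ref{thm:general} is consistent with such a bound for even $a\ge6$. It shows that a combinatorial algorithm with this bound for $a=4$ would refute Hypothesis~\ref{hyp}.

\appendix

\section{Missing proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:alive}]
A pair draws the entries of its list one at a time, until it finds a common neighbor or exhausts the list. It stores only this \emph{witness} and the number of entries drawn. Every edge stores the pairs whose path through the witness uses it. When the edge is deleted, these pairs resume drawing. A rejected entry never becomes a common neighbor later, so this implements the definition. The space is $O(n^2)$, and the total time is $\tO(n^2\cdot n/f)=\tO(n^{13/5})$.

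Fix a pair $(u,y)$ that initially has at least $f$ common neighbors; for other pairs there is nothing to prove. Fix all the randomness of the adversary and of the oracle, except for the list of this pair. Consider the modified execution in which the pair is reported as alive regardless of its list. Stop this execution as soon as a deletion leaves the pair with fewer than $f$ common neighbors. Let $t^*$ be the last time in it at which the pair has at least $f$ common neighbors, and let $S$ be the set of these neighbors.

Neither $t^*$ nor $S$ depends on the list. So the list misses $S$ with probability at most $(1-f/n)^{\Lambda n/f}\le e^{-\Lambda}$.

Suppose that the list meets $S$. In the modified execution, the nodes of $S$ are common neighbors at all times up to $t^*$. The list affects the answers only through whether the pair is alive. By induction on time, the real execution therefore has the same deletions and answers through time $t^*$, and the pair is alive in it through time $t^*$. The next deletion, if there is one, is also the same, and from then on the pair has fewer than $f$ common neighbors. A union bound over the $n^2$ pairs completes the proof.
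\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Fix $d$ and $\beta$. Put $g=\delta d^2/(16n\beta\Lambda)$ and $\sigma=16\Lambda n/\beta$, so that $\rho_dg=2\sigma\Lambda$. A \emph{sketch} is a pair $(T',Y')$ of subsets of $V$, each of size at most $\sigma$. It \emph{accepts} a set $F$ if $|F\cap T'|\ge4\Lambda$ and $|F\cap Y'|\le\Lambda$. There are at most $(n+1)^{2\sigma}\le e^{\sigma\Lambda}$ sketches.

Say that a sketch \emph{fails} if it accepts at least $\lceil g\rceil$ class-$d$ snapshots and none of the first $\lceil g\rceil$ of them is selected. Whether a fixed sketch accepts a snapshot is determined before the coin of that snapshot is tossed. So the sketch fails with probability at most $(1-\rho_d)^{g}\le e^{-2\sigma\Lambda}$, however the adversary adapts. By a union bound over all sketches and the $O(\log^2n)$ choices of $d$ and $\beta$, with high probability no sketch fails.

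Fix an execution in which no sketch fails, and let $t$, $T$ and $Y$ be as in the lemma. The execution has at most $n^2$ snapshots. We claim that some sketch $(T',Y')$ satisfies the following for every snapshot $F$:
\begin{align*}
|F\cap T|\ge\beta&\ \Longrightarrow\ |F\cap T'|\ge4\Lambda, &
|F\cap Y|\le\beta/32&\ \Longrightarrow\ |F\cap Y'|\le\Lambda,\\
|F\cap T|\le\beta/4&\ \Longrightarrow\ |F\cap T'|<4\Lambda, &
|F\cap Y|>\beta/4&\ \Longrightarrow\ |F\cap Y'|>\Lambda.
\end{align*}
To see this, form $T'$ and $Y'$ by keeping each element of $T$ and of $Y$ independently with probability $8\Lambda/\beta\le1$. In the first row, the expected intersection sizes are at least $8\Lambda$ and at most $\Lambda/4$, respectively. In the second row they are at most $2\Lambda$ and at least $2\Lambda$. The expected sizes of $T'$ and $Y'$ are at most $\sigma/2$, and $\sigma\ge16\Lambda$. By Chernoff bounds, each of the $O(n^2)$ requirements is violated with probability at most $e^{-\Lambda/6}$. Hence a suitable sketch exists.

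By the first row, this sketch accepts at least $g$ class-$d$ snapshots taken by time $t$. It does not fail, so it accepts a selected snapshot $F$ taken by time $t$. By the second row, $|F\cap T|>\beta/4\ge|F\cap Y|$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:links}]
A node takes at most $1+d/b_d=O(n/d)$ class-$d$ snapshots. So $O(n^2/d)$ coins of bias $\rho_d$ are tossed, whatever the adversary does. By a Chernoff bound for each class, with high probability the number of selected snapshots is
\[
\sum_{d}O\Big(\Lambda+\frac{\rho_dn^2}{d}\Big)=O\Big(\frac{\Lambda^3n^4}{\delta^4}\Big)=\tO(n^{4/5}).
\]
Each of them gives $O(\log n)$ links.

For each link we store $F$ as a bit vector, together with the counters $|F\cap Y(v)|$ and $|F\cap\Gamma(v)|$ for all nodes $v$. This takes $O(n)$ space and $O(n^2)$ time to initialize. Each death of a pair and each edge deletion costs $O(1)$ time per link, and there are $O(n^2)$ such events.

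For every ordered pair $(u,x)$ we also count the links with $u\in U$ and $x\in X$. Creating a link costs $O(n^2)$ time, and each of the at most $2n$ departures from it costs $O(n)$. An edge is uncovered exactly when both its counters are zero. We test all edges at initialization. After a deletion, we test only the edges whose counters have changed.
\end{proof}

\end{document}
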